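# Long-range asymmetric exclusion out of equilibrium: uniqueness, smoothing and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional exclusion processes whose jumps have infinite mean. We prove that weak solutions of the nonlocal hydrodynamic equation are unique, with no entropy condition. This answers in dimension one a question of Sethuraman–Shahar and Gonçalves–Kern–Xu, and it completes the hydrodynamic limit. For translation-invariant rates, every solution becomes smooth instantly, except the blocked step of the totally asymmetric model. Our main result is a functional central limit theorem for the density out of equilibrium. It holds for every asymmetry and every measurable initial profile, including deterministic initial states.

## 1. Introduction

Fix $\gamma\in(0,1)$ and $\kappa\in\mathbb N$, and put $k(u)=|u|^{-1-\gamma}$. In the process $\eta_\tau\in\{0,\dots,\kappa\}^{\mathbb Z}$, a particle jumps from $x$ to $y$ at rate $p(x,y)\eta(x)(\kappa-\eta(y))$. The standard kernel is
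$$p(u,v)=(c_+1_{u<v}+c_-1_{u>v})\,k(v-u),\qquad c_+\ge c_-\ge0,\quad c_+>0. \tag{1}$$
Write $\eta^N_t=\eta_{tN^\gamma}$ and $\langle\xi,g\rangle_N=N^{-1}\sum_x\xi(x)g(x/N)$. The notation $\xi^N\rightharpoonup\rho$ means that $\langle\xi^N,g\rangle_N\to\langle\rho,g\rangle$ for all $g\in C_c(\mathbb R)$. Set
$$Q(\rho,g)=\iint p(u,v)\rho(u)(\kappa-\rho(v))(g(v)-g(u))\,du\,dv .$$
A *weak solution* is a measurable $\rho:[0,\infty)\times\mathbb R\to[0,\kappa]$ such that, for all $t$ and all $g\in C_c^\infty$,
$$\langle\rho_t,g\rangle=\langle\rho_0,g\rangle+\int_0^t\Big[Q(\rho_s,g)+\langle\lambda_+(\kappa-\rho_s)-\lambda_-\rho_s,g\rangle\Big]ds. \tag{2}$$
Up to a null set of times, this is the definition in [SS, GKX]. For the process on $\mathbb Z$, $\lambda_\pm=0$. The boundary-driven equation of [GKX] is the case where $p$ is restricted to $[0,1]^2$ and $\lambda_\pm\ge0$ are the integrable reservoir rates.

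### Previous results

- **Hydrodynamics.** Jara [J1] treated symmetric kernels, for which the equation is linear. For asymmetric kernels, Sethuraman and Shahar [SS] proved that all limit points of the empirical measure are weak solutions. Gonçalves, Kern and Xu [GKX] extended this to inhomogeneous kernels and reservoirs. Both papers leave uniqueness, and hence convergence, open. Both raise the question of regularity.
- **Related equations.** Du, Huang and LeFloch [DHL] proved uniqueness of entropy solutions for pair-interaction conservation laws. Fjordholm and Ruf [FR] proved uniqueness of weak solutions under an integrability condition that (1) violates.
- **Fluctuations.** These are known in equilibrium [GJ, CCGO]. Out of equilibrium, [GKX] list even the symmetric case as open. The relative entropy method of Jara and Menezes [JM] gives non-equilibrium fluctuations for weakly asymmetric finite-range dynamics with smooth profiles.
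- **Tagged particle.** Jara [J2] treated the symmetric case. Zhao [Z] treated the asymmetric case in equilibrium, and named the missing uniqueness theorem as the obstacle out of equilibrium.

### Results

Call a kernel $p_0$ *monotone* if $p_0(u,v)\le p_0(u',v')$ whenever $u\le u'<v'\le v$ or $v\le v'<u'\le u$. Our hypothesis is:

**(M)** $p\le Ck(u-v)$, and $p=p_0+p_1$, where $p_0\ge0$ is monotone and $0\le p_1\in L^1_{\rm loc}(\mathbb R^2)$.

It holds for (1) and survives restriction to $[0,1]^2$. It also holds for the kernels $p=c(u,v)k(u-v)$ considered in [GKX], when $c\geq 0$ is a Lipschitz function of the polar angle on each side of the diagonal. To see this, define $p_0$ by replacing $c(u,v)$ with its infimum over the pairs $(u',v')$ above. Then $p_1\le C|u-v|^{-\gamma}/(|u|+|v|)$, which is locally integrable.

Whenever we discuss particles, $p$ is also assumed continuous off the diagonal and homogeneous of degree $-1-\gamma$. Let $\omega(u)=(1+|u|)^{-1-\gamma}$.

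**Theorem 1 (uniqueness and hydrodynamics).** Assume (M) and $0\le\lambda_\pm\in L^1_{\rm loc}$. Any two weak solutions satisfy
$$\|\omega(\rho_t-\rho'_t)\|_1\le e^{Ct}\|\omega(\rho_0-\rho_0')\|_1 .$$
If $\eta_0^N\rightharpoonup\rho_0$ in probability, then $\eta^N_t\rightharpoonup\rho_t$ in probability, locally uniformly in $t$. The same convergence holds for the boundary-driven systems of [GKX, §4] whose kernel satisfies (M).

In the next three theorems, $\lambda_\pm=0$ and $\rho$ is this unique solution.

**Theorem 2 (smoothing).** Let $p$ be given by (1). Exactly one of the following holds.

1. $c_-=0$ and, for some $u_0$, $\rho_t=\kappa1_{(u_0,\infty)}$ for all $t\ge0$.
2. On $(0,\infty)\times\mathbb R$, $\rho$ is $C^1$ in $(t,u)$ and $C^\infty$ in $u$.

In particular, shocks never form. To describe the fluctuations, define
$$K[\xi](u,v)=p(u,v)(\kappa-\xi(v))+p(v,u)\xi(v),\qquad \mathcal K[\xi]\phi(u)=\int K[\xi](u,v)(\phi(v)-\phi(u))\,dv .$$
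Proposition 11 shows that the backward equation $\partial_s\phi_s+\mathcal K[\rho_s]\phi_s=0$, $\phi_t=g$, is well posed. We write its solution as $\phi_s=S_{s,t}g$.

**Theorem 3 (non-equilibrium fluctuations).** Let $p$ be given by (1). Suppose the variables $\eta_0^N(x)$, $x\in\mathbb Z$, are independent, with $E\eta^N_0(\cdot)\rightharpoonup\rho_0$ and $\operatorname{Var}\eta^N_0(\cdot)\rightharpoonup\chi_0$. Put
$$Y^N_t(g)=N^{-1/2}\sum_xg(x/N)\big(\eta^N_t(x)-E\eta^N_t(x)\big).$$
For any finite family of $g\in C_c^\infty$, the processes $Y^N_\cdot(g)$ converge jointly in law on $D[0,T]$ to a continuous centred Gaussian process. With $\phi_s=S_{s,t}g$ and $\tilde\phi_s=S_{s,\tilde t}\tilde g$, the covariance of $Y_t(g)$ and $Y_{\tilde t}(\tilde g)$ is
$$\int\chi_0\phi_0\tilde\phi_0\,du+\int_0^{t\wedge\tilde t}\!\!\iint p(u,v)\rho_s(u)(\kappa-\rho_s(v))(\phi_s(v)-\phi_s(u))(\tilde\phi_s(v)-\tilde\phi_s(u))\,du\,dv\,ds. \tag{3}$$

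The profile $\rho_0$ is only measurable and may take the values $0$ and $\kappa$. Deterministic initial states have $\chi_0=0$. One example is the totally asymmetric process started from $\kappa1_{x\le0}$.

**Theorem 4 (a typical tagged particle).** Assume (M) and $\eta^N_0\rightharpoonup\rho_0$ in probability. Let $0\le f\in C_c$ with $\langle\rho_0,f\rangle=1$. Tag one particle, chosen with probability proportional to $f(x/N)$, where $x$ is its initial position. At each jump, the moving particle is chosen uniformly from its site. Then the tagged position $X_{tN^\gamma}/N$ converges in law on $D[0,T]$. The limit is the unique solution with uniformly bounded marginal densities of the martingale problem with initial density $f\rho_0$ and generator
$$g\mapsto\int p(u,v)(\kappa-\rho_t(v))(g(v)-g(u))\,dv .$$

We do not treat higher dimensions, or the kernels of [GKX] that violate (M). Theorems 2 and 3 concern (1) on the whole line.

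### Method

Uniqueness uses the Holmgren–Oleinik duality method. The new observation is that the dual equation preserves monotone functions, however rough its coefficients are.

For Theorem 3 we bound the effect of moving one particle on the future density. A coupling reduces this to the distance between two discrepancies. An Oleinik-type inequality, transferred to the particle system at all scales above $\log^2N$, shows that a power of this distance with exponent larger than $\gamma$ is essentially a supermartingale. The transfer by compactness is in the spirit of Avellaneda and Lin [AL]. No invariant measure or entropy estimate is used.

We use two elementary bounds throughout. First,
$$\int k(v-u)|g(v)-g(u)|\,dv\le C_g\,\omega(u)\qquad\text{for }g=\omega\text{ and for }g\in C_c^\infty, \tag{4}$$
and likewise for Riemann sums on $\mathbb Z/N$, uniformly in $N$. Second, if a process $Z$ jumps by $j$ at rate at most $Ck(j)$, then for $L\ge1$
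$$E\Big[1\wedge\sup_{\tau'\le\tau}|Z_{\tau'}-Z_0|/L\Big]\le C\tau\sum_{j\ge1}k(j)(1\wedge j/L)\le C\tau L^{-\gamma}. \tag{5}$$

## 2. Uniqueness

**Proposition 5.** Assume (M). Let $K_t(u,v)=p(u,v)m_t(v)+p(v,u)m'_t(v)$, where $m,m'$ are measurable with values in $[0,\kappa]$. Let $\mathcal K_t$ be the corresponding jump operator, and let $0\le\lambda\in L^1_{\rm loc}$. If $w$ is bounded and
$$\langle w_t,g\rangle=\langle w_0,g\rangle+\int_0^t\langle w_s,\mathcal K_sg-\lambda g\rangle\,ds\qquad(g\in C_c^\infty),$$
then $\|\omega w_t\|_1\le e^{Ct}\|\omega w_0\|_1$.

*Proof.* Split $K=K^0+K^1$ according to $p=p_0+p_1$.

*Step 1: the monotone part.* Let $z$ be bounded and supported in a fixed compact set. Suppose that $\frac d{dt}\langle z,g\rangle=\langle z,\mathcal K^0g\rangle+\langle f,g\rangle$, in integrated form, for all bounded Lipschitz $g$, where $f\in L^1([0,T]\times\mathbb R)$. We claim that
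$$\|z_t\|_1\le\|z_s\|_1+\int_s^t\|f_r\|_1\,dr. \tag{6}$$

Let $K^{(n)}$ be built from the monotone kernel $p_0\wedge n$. Its total rates are bounded, say by $\Lambda/2$. Hence $\Pi_r=I+\mathcal K^{(n)}_r/\Lambda$ is a Markov operator.

Let $J$ be a half-line unbounded to the right. For $u\notin J$,
$$\Pi_r1_J(u)=\Lambda^{-1}\int_JK_r^{(n)}(u,v)\,dv,$$
which is nondecreasing in $u$ and at most $1/2$. For $u\in J$,
$$\Pi_r1_J(u)=1-\Lambda^{-1}\int_{J^c}K_r^{(n)}(u,v)\,dv,$$
which is nondecreasing and at least $1/2$. Here we used that $m,m'$ depend only on the target $v$. Thus $\Pi_r$ preserves nondecreasing functions. By the Jordan decomposition, it does not increase total variation.

For $g\in C_c^\infty$ with $|g|\le1$, the solution of $\partial_r\phi+\mathcal K_r^{(n)}\phi=0$, $\phi_t=g$, is
$$\phi_r=e^{-\Lambda(t-r)}\sum_{j\ge0}\Lambda^j\int_{r<r_1<\dots<r_j<t}\Pi_{r_1}\cdots\Pi_{r_j}g\;dr_1\cdots dr_j .$$
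Therefore $|\phi_r|\le1$ and $\|\phi_r(\cdot+h)-\phi_r\|_1\le|h|\,\|g'\|_1$. These bounds allow us to use $\phi$ as a test function, by mollification in space and dominated convergence.

The difference $p_0-p_0\wedge n$ is supported in $|u-v|\le\varepsilon_n$, where $\varepsilon_n\to0$. Hence
$$\langle z_t,g\rangle\le\|z_s\|_1+\int_s^t\|f_r\|_1\,dr+CT\|z\|_\infty\|g'\|_1\int_0^{\varepsilon_n}h^{-\gamma}\,dh .$$
Letting $n\to\infty$ and taking the supremum over $g$ proves (6).

Now apply (6) to $e^{Lt}z_t$, whose source is $e^{Lt}(f+Lz)$. It says that $e^{Lt}\|z_t\|_1-\int_0^te^{Lr}\|f_r+Lz_r\|_1dr$ is nonincreasing. So for every $L>0$,
$$\|z_t\|_1\le\|z_0\|_1+\int_0^t\big(\|f_r+Lz_r\|_1-L\|z_r\|_1\big)dr. \tag{7}$$

*Step 2: the remainder.* Put $\chi=(\omega-\varepsilon)_+$ and $z=\chi w$. Testing the equation with $\chi g$ shows that Step 1 applies with
$$f(v)=h(v)+\int z(u)K^1(u,v)\,du-\nu(v)z(v),$$
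where
$$h(v)=\int w(u)K(u,v)(\chi(v)-\chi(u))\,du,\qquad \nu(u)=\lambda(u)+\int K^1(u,v)\,dv .$$
The function $\nu$ is dominated by a fixed locally integrable function. By (4), $\|h\|_1\le C\|\omega w\|_1$. Moreover,
$$\|f+Lz\|_1-L\|z\|_1\le\|h\|_1+\int(\nu+|L-\nu|-L)|z|=\|h\|_1+2\int(\nu-L)_+|z| .$$
Let $L\to\infty$ in (7), then let $\varepsilon\to0$, and apply Gronwall's lemma. ∎

For two weak solutions, set $w=\rho-\rho'$ and $\bar\rho=(\rho+\rho')/2$. Then $Q(\rho,g)-Q(\rho',g)=\langle w,\mathcal K[\bar\rho]g\rangle$. Proposition 5 with $\lambda=\lambda_++\lambda_-$ gives the estimate in Theorem 1. For the boundary-driven systems, [GKX] prove tightness and that every limit point satisfies (2), so convergence follows. The next section treats $\mathbb Z$, in a form that we need later.

## 3. Compactness and the tagged particle

From now on $\lambda_\pm=0$. For $\xi\in[0,\kappa]^{\mathbb Z}$, let $Q_N(\xi,g)$ and $\mathcal K^N[\xi]\phi$ be the Riemann sums on $\mathbb Z/N$ for $Q$ and $\mathcal K$, with the diagonal omitted.

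Suppose $\xi^N\rightharpoonup\rho$ and $g\in C_c^\infty$. Let $\phi$ be bounded and uniformly Hölder with an exponent larger than $\gamma$. Then
$$Q_N(\xi^N,g)\to Q(\rho,g),\qquad \mathcal K^N[\xi^N]\phi\to\mathcal K[\rho]\phi\ \text{ locally uniformly}, \tag{8}$$
with uniform bounds, and $\mathcal K[\rho]\phi$ is continuous. Indeed, the regions near the diagonal and near infinity contribute uniformly little. Elsewhere we integrate a continuous function against weakly convergent measures or their products. This weak continuity also underlies [GKX]. The same argument applies to each of the two terms of $K$ separately.

Define the *defect at scale $N$* of a path $(\xi_t)$ by
$$\mathcal M_t^N(g)=\langle\xi_t,g\rangle_N-\langle\xi_0,g\rangle_N-\int_0^tQ_N(\xi_s,g)\,ds .$$
Fix a dense sequence $(g_i)$ in $C_c^\infty$.

**Lemma 6.** Suppose that paths $\xi^N$ satisfy $\sup_{t\le T}|\mathcal M^N_t(g_i)|\to0$ for each $i$, along some sequence $N\to\infty$. Then along a subsequence $\xi_t^N\rightharpoonup\rho_t$, uniformly in $t\le T$, where $\rho$ is a weak solution on $[0,T]$.

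*Proof.* The functions $t\mapsto\langle\xi^N_t,g_i\rangle_N$ are uniformly Lipschitz up to a vanishing error. Apply the Arzelà–Ascoli theorem, a diagonal argument, and (8). ∎

For $\eta^N$, the defect is a martingale. Its jumps are at most $C/N$, and its predictable variation grows at rate at most $C/N$. The Bernstein–Freedman inequality gives, for every initial law,
$$P\Big(\sup_{t\le T}|\mathcal M^N_t(g)|>\varepsilon\Big)\le2e^{-cN},\qquad c=c(g,T,\varepsilon)>0. \tag{9}$$
Lemma 6 and uniqueness now finish the proof of Theorem 1. By Borel–Cantelli, the convergence is almost sure if it is so at time zero.

We also use the *lattice equation*
$$\partial_\tau\xi(x)=\sum_y\big[p(y,x)\xi(y)(\kappa-\xi(x))-p(x,y)\xi(x)(\kappa-\xi(y))\big]. \tag{10}$$
It preserves $[0,\kappa]^{\mathbb Z}$, and $\xi_{tN^\gamma}$ has zero defect. By Lemma 6 and uniqueness, **every weak solution is a limit of rescaled solutions of (10)**. For the kernel (1) these may be taken periodic, with period $N^2$.

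*Proof of Theorem 4.* Tightness follows from (5) and Aldous's criterion. The tagged particle jumps from $x$ to $z$ at rate $p(x,z)(\kappa-\eta(z))$. By Theorem 1 and (8), every limit solves the stated martingale problem.

Label all particles. With probability tending to one, each label is tagged with conditional probability at most $C/N$, independently of the dynamics. A site holds at most $\kappa$ labels, so every limit has uniformly bounded marginal densities.

Suppose two such solutions have the same joint law at times $t_1<\dots<t_n$. For bounded $\Phi$ and $t\ge t_n$, the measures $E[\Phi(X_{t_1},\dots,X_{t_n});X_t\in du]$ have bounded densities. They solve the equation of Proposition 5 with $m=\kappa-\rho$ and $m'=\lambda=0$, and they agree at time $t_n$. Hence they agree afterwards. Induction on $n$, starting from $t_1=0$, gives uniqueness. ∎

## 4. A one-sided estimate

For the rest of the paper, $p$ is given by (1). Put
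$$\bar c=c_+-c_-,\qquad a(\xi)=c_-\kappa+\bar c\,\xi,\qquad b(\xi)=c_+\kappa-\bar c\,\xi .$$
Then (10) can be written as
$$\partial_\tau\xi(x)=\sum_{j\ge1}k(j)\Big[a(\xi(x))\big(\xi(x+j)-\xi(x)\big)+b(\xi(x))\big(\xi(x-j)-\xi(x)\big)\Big]. \tag{11}$$

**Proposition 7.** For each $m>0$ there is $H<\infty$ such that every weak solution satisfies $\rho_H(u)-\rho_H(u+1)\le2m$ for a.e. $u$.

*Proof.* We use a two-point maximum principle, as in [KNV]. Rescale density and time so that $\kappa=c_+=1$. Then $\xi\le a(\xi)\le1$, $1-\xi\le b(\xi)\le1$ and $\bar c\le1$. For small $\varepsilon,c>0$, let
$$\psi(\tau,r)=m+\varepsilon\log\big(1+e^{1/\varepsilon}r(1+c\tau)^{-1/\gamma}\big).$$
We show that periodic solutions of (11) satisfy $\xi_\tau(x)-\xi_\tau(y)<\psi(\tau,y-x)$ for all $x<y$.

This is automatic when $(y-x)^\gamma\ge1+c\tau$, and in particular at $\tau=0$. If it ever fails, there is therefore a first contact, at some $\tau$ and $x<y$. Put
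$$r=y-x,\qquad A=\xi(x),\qquad B=\xi(y),\qquad \mu=A-B\ge m,\qquad \varepsilon_j=\varepsilon\log(1+j/r).$$
The inequalities for the other pairs give
$$\xi(x-j)\le A+\varepsilon_j,\qquad\xi(y+j)\ge B-\varepsilon_j,\qquad B\le\xi(z)\le A\quad(x\le z\le y).$$
We sort the terms of $\partial_\tau(A-B)$ by their target site $z$.

The site $z=y+j$ contributes at most
$$k(r+j)\big[a(A)(\xi(z)-A)-a(B)(\xi(z)-B)\big]+k(j)\varepsilon_j\le k(r+j)\,\bar c\mu(1-A-B)+k(j)\varepsilon_j .$$
The site $z=x-j$ contributes at most
$$k(r+j)\big[b(A)(\xi(z)-A)-b(B)(\xi(z)-B)\big]+k(j)\varepsilon_j\le k(r+j)\,\bar c\mu(A+B-1)+k(j)\varepsilon_j .$$
The two main terms cancel. Since $a(A),b(B)\ge\mu$, the remaining sites contribute at most
$$-\mu k(r)\sum_{z=x}^y\big[(A-\xi(z))+(\xi(z)-B)\big]\le-\mu^2r^{-\gamma}.$$
Hence $\partial_\tau(A-B)\le-(m^2-C\varepsilon)r^{-\gamma}$.

On the other hand, $r^\gamma<1+c\tau$ gives $\partial_\tau\psi\ge-(\varepsilon c/\gamma)r^{-\gamma}$. For small $\varepsilon$ and $c$, depending only on $m$ and $\gamma$, this contradicts first contact.

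Take $r=N$ and $\tau=HN^\gamma$, and pass to the weak limit. This gives
$$\rho_H(u)-\rho_H(u+1)\le m+\varepsilon\log\big(1+e^{1/\varepsilon}(cH)^{-1/\gamma}\big),$$
which is at most $2m$ for large $H$. ∎

## 5. The effect of moving one particle

### The coupling

In an environment $\xi\in[0,\kappa]^{\mathbb Z}$, the rate $K(x,z)=K[\xi](x,z)$ equals $b(\xi(z))k(z-x)$ for $z>x$, and $a(\xi(z))k(z-x)$ for $z<x$. Consider a pair $X<Y$ with the following moves.

- For $z>Y$: the pair merges at rate $K(X,z)$, and $Y\to z$ at rate $K(Y,z)-K(X,z)$.
- For $z<X$: the pair merges at rate $K(Y,z)$, and $X\to z$ at rate $K(X,z)-K(Y,z)$.
- For $X<z<Y$: $X\to z$ at rate $K(X,z)$, and $Y\to z$ at rate $K(Y,z)$.

We allow additional mergers at a bounded rate. Put $r=Y-X$, and $r=0$ after merging. In a deterministic environment, these rules couple two random walks with rates $K$. The additional mergers are then the jumps of one walk onto the other.

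The same rules couple two exclusion processes $\eta=\zeta+\delta_X$ and $\eta'=\zeta+\delta_Y$. Let both perform each jump together at the smaller of their two rates. For $z\notin\{X,Y\}$, the excess rates are as follows.

| Jump | Performed by | Excess rate | Effect |
|---|---|---|---|
| $X\to z$ | $\eta$ | $p(X,z)(\kappa-\zeta(z))$ | $X$ moves to $z$ |
| $z\to X$ | $\eta'$ | $p(z,X)\zeta(z)$ | $X$ moves to $z$ |
| $Y\to z$ | $\eta'$ | $p(Y,z)(\kappa-\zeta(z))$ | $Y$ moves to $z$ |
| $z\to Y$ | $\eta$ | $p(z,Y)\zeta(z)$ | $Y$ moves to $z$ |

For $z\notin[X,Y]$, perform rows 1 and 3 simultaneously at the smaller rate, and likewise rows 2 and 4. Either joint move makes the configurations equal. For the jump $X\to Y$ the excess belongs to $\eta$, and for $Y\to X$ it belongs to $\eta'$. Both also make the configurations equal.

The excess moves have bounded total rate, so the coupling is well defined. The pair follows the rules above, with environment given by the common values of $\eta$ and $\eta'$ off $\{X,Y\}$.

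Let $\psi\ge0$ with $\psi(0)=0$. Additional mergers can only decrease the drift of $\psi(r)$, so this drift is at most
$$\mathcal G\psi=\sum_{j\ge1}e_j\big[k(j)(\psi(r+j)-\psi(r))-k(r+j)\psi(r+j)\big]+\sum_{0<j<r}i_jk(j)(\psi(r-j)-\psi(r)),$$
where
$$e_j=b(\xi(Y+j))+a(\xi(X-j)),\qquad i_j=b(\xi(X+j))+a(\xi(Y-j)).$$
Let $\Sigma=a+b=\kappa(c_++c_-)$. Then $0\le e_j,i_j\le2\Sigma$ and $i_j+i_{r-j}=2\Sigma$. So in every environment,
$$r^\gamma\sum_{r/3\le j\le2r/3}i_jk(j)\ge\Sigma/5\qquad(r\ge2). \tag{12}$$
Define $A_\beta=A_\beta(\xi,X,r)=r^{\gamma-\beta}\mathcal G(r^\beta)$.

**Lemma 8.** There are $\beta_0\in(0,\gamma\wedge(1-\gamma))$ and $C_1,\varepsilon_0>0$ such that, with $\beta=\gamma+\beta_0/2$, the following hold in every environment:

(i) $A_{\beta_0}\le0$.

(ii) $A_\beta\le C_1|A_{\beta_0}|$.

(iii) If $r\ge2$ and $A_1\le\varepsilon_0$, then $A_\beta\le0$.

*Proof.* For any exponent $\alpha\in(0,1]$,
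$$A_\alpha=r^\gamma\sum_{j\ge1}e_jk(j)\Theta_\alpha(j/r)-r^\gamma\sum_{0<j<r}i_jk(j)\big(1-(1-j/r)^\alpha\big),$$
where $\Theta_\alpha(s)=(1+s)^\alpha\big[1-(\tfrac s{1+s})^{1+\gamma}\big]-1$. The square bracket is at most $1\wedge\frac2{1+s}$. Therefore
$$\Theta_\alpha(s)\le\alpha s,\qquad \Theta_\alpha(s)\le2\alpha-\big(\tfrac s{1+s}\big)^2 .$$
Choose $s_0<1$ with $2s_0^{1-\gamma}/(1-\gamma)\le1/30$. Then choose $\beta_0$ so small that $\Theta_{\beta_0}\le-2\beta_0$ on $[s_0,\infty)$.

For $r\ge2$, (12) gives $A_{\beta_0}\le\Sigma\beta_0(\frac1{30}-\frac1{15})$, while $A_\beta\le C$. For $r=1$, we have $A_{\beta_0}\le-2\beta_0\sum_je_jk(j)$ and $A_\beta\le2\sum_je_jk(j)$. This proves (i) and (ii).

By strict concavity, $x^\beta-1\le\beta(x-1)-c1_{x\le2/3}$ for all $x\ge0$ and some $c>0$. Apply this to each move, with $x$ the ratio of the new distance to the old one. By (12), $A_\beta\le\beta A_1-c\Sigma/5$. This proves (iii). ∎

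**Lemma 9.** There are $H,r_0,c,C>0$ such that the following holds for all $x$, all $r\ge r_0$ and all $\tau\ge Hr^\gamma$. Every solution of (10) satisfies $A_1(\xi_\tau,x,r)\le\varepsilon_0$, and for every initial law,
$$P\big(A_1(\eta_\tau,x,r)>\varepsilon_0\big)\le Ce^{-cr}.$$

*Proof.* By translation invariance and the Markov property, we may take $x=0$ and $\tau=Hr^\gamma$. We have
$$A_1=r^{\gamma-1}\Big[\sum_{j\ge1}e_j\big(j^{-\gamma}-(r+j)^{-\gamma}\big)-\sum_{0<j<r}i_jj^{-\gamma}\Big].$$
Suppose $r\to\infty$ and the environments converge weakly, at scale $N=r$, to a profile $\varrho$. Then $A_1$ converges. For every $M\ge1$ its limit equals
$$\bar c\int_0^M\big[\varrho(s)-\varrho(s+1)+\varrho(-s)-\varrho(1-s)\big]s^{-\gamma}\,ds+O(M^{-\gamma}),$$
with an error uniform in $\varrho$. Choose $M$ large, then $m$ small, and then $H$ as in Proposition 7. The limit is then at most $\varepsilon_0/2$ whenever $\varrho$ is the value at time $H$ of a weak solution.

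It follows that there is an integer $n$ with this property. If $r\ge n$, and a path has scale-$r$ defects at most $1/n$ on $[0,H]$ for $g_1,\dots,g_n$, then its final value satisfies $A_1\le\varepsilon_0$. Indeed, a sequence of counterexamples would contradict Lemma 6.

Solutions of (10) have zero defect. For the particle system, apply (9) with $N=r$. ∎

### A Hölder estimate with exponent above $\gamma$

Fix $g\in C_c^\infty$ and $0\le s\le t\le T$. Define
$$f_{s,t}(\eta)=E\Big[\sum_xg(x/N)\eta^N_t(x)\,\Big|\,\eta^N_s=\eta\Big],$$
$$D_{s,t}(x,\zeta)=f_{s,t}(\zeta+\delta_x)-f_{s,t}(\zeta),\qquad\Delta_{s,t}(x,y,\eta)=f_{s,t}(\eta-\delta_x+\delta_y)-f_{s,t}(\eta).$$
Here $\zeta(x)<\kappa$, and $\Delta=0$ if the jump is forbidden. For an allowed jump,
$$\Delta_{s,t}(x,y,\eta)=D_{s,t}(y,\eta-\delta_x)-D_{s,t}(x,\eta-\delta_x).$$

Under the basic coupling, $\zeta+\delta_x$ and $\zeta$ differ by one second-class particle $Z$. By rows 1 and 2 of the table, it jumps with rates $K[\zeta_\tau]$. Thus $D_{s,t}(x,\zeta)=Eg(Z_{tN^\gamma}/N)$, where $Z_{sN^\gamma}=x$. By (4) and Gronwall's lemma,
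$$|D_{s,t}(x,\zeta)|\le CE\omega(Z_{tN^\gamma}/N)\le C\omega(x/N). \tag{13}$$

Set
$$\sigma=\gamma+\beta_0/4\in(\gamma,\beta),\qquad\theta=(\beta-\beta_0)/\gamma\in(0,1).$$

**Proposition 10.** Let $h=|x-y|/N$ and $s>0$. For every initial law, every $q<\infty$ and all large $N$,
$$\|\Delta_{s,t}(x,y,\eta^N_s)\|_{L^q}\le C_q\,s^{-\theta}(1\wedge h^\sigma). \tag{14}$$
Let $\xi$ solve (10), let $W$ be the walk with rates $K[\xi_\tau]$, and put $\phi_s^N(x/N)=E[g(W_{tN^\gamma}/N)\mid W_{sN^\gamma}=x]$. Then
$$|\phi^N_s(x/N)-\phi^N_s(y/N)|\le C\min(h^{\beta_0},s^{-\theta}h^\sigma). \tag{15}$$

*Proof.* Let $\ell=(s/H)^{1/\gamma}N$ and $r_*=\log^2N$. Define $\psi=\min(1,\psi_1,\psi_2)$, where
$$\psi_1(r)=(r/N)^{\beta_0},\qquad\psi_2(r)=(H/s)^\theta\Big[(r/N)^\beta+C_1(r_*/N)^{\beta-\beta_0}(r/N)^{\beta_0}\Big].$$
Since $s\le T$, and since $h\ge1/N$ for $x\ne y$,
$$1\wedge(r/N)\le C\psi(r),\qquad\psi(|x-y|)\le C\min(1,h^{\beta_0},s^{-\theta}h^\sigma). \tag{16}$$

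At any $r$, the drift of a minimum is at most the drift of a function attaining it. Lemma 8(i) gives $\mathcal G\psi_1\le0$. The function $\psi_2$ can attain the minimum only if $r\le\ell$. By Lemma 8, $\mathcal G\psi_2\le0$ if $r\le r_*$ or $A_1\le\varepsilon_0$. The pair has bounded total jump rate, so
$$\mathcal G\psi\le C1_{\mathcal B},\qquad\mathcal B=\{r_*<r\le\ell,\ A_1>\varepsilon_0\}.$$

Start the coupling at time $sN^\gamma=H\ell^\gamma$. In the deterministic environment, Lemma 9 shows that $\mathcal B$ never occurs. Since $g$ is bounded and Lipschitz, Dynkin's formula and (16) give (15).

For the particle system, the same argument gives
$$|\Delta_{s,t}(x,y,\eta^N_s)|\le C\psi(|x-y|)+C\mathcal E,\qquad\mathcal E=\int_{sN^\gamma}^{tN^\gamma}P(\mathcal B_\tau\mid\eta^N_s)\,d\tau .$$
One of the two coupled configurations continues the original process, and $A_1$ may be evaluated in that one. Use (5) for $X$, then Lemma 9 and a union bound over $X$ and $r$. For every $n$,
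$$P(\mathcal B_\tau)\le CN^{\gamma-n\gamma}+CN^{n+1}e^{-c\log^2N}.$$
Thus $E\mathcal E$ decays faster than any power of $N$. Since $\mathcal E\le TN^\gamma$, we obtain $\|\mathcal E\|_{L^q}\le C_q/N$. Now (14) follows from (16). ∎

**Proposition 11.** There is a unique bounded continuous $\phi$ on $[0,t]\times\mathbb R$ that is bounded in $C^\sigma(\mathbb R)$ on each $[\delta,t]$, $\delta>0$, and satisfies
$$\phi_s=g+\int_s^t\mathcal K[\rho_r]\phi_r\,dr\qquad(0<s\le t).$$
It obeys (15) and $|\phi_s|\le C\omega$. Moreover, let $s\in[0,t]$, $\zeta^N\rightharpoonup\rho_s$, $x_N/N\to u$ and $\zeta^N(x_N)<\kappa$. Then
$$D_{s,t}(x_N,\zeta^N)\to\phi_s(u). \tag{17}$$

*Proof.* Take solutions of (10) converging to $\rho$, and the corresponding $\phi^N$. By the first bound in (15), the Markov property and (5), these functions are uniformly $\beta_0$-Hölder in space and time. A subsequence converges locally uniformly. The second bound in (15) and the argument for (8) let us pass to the limit in their backward equations. This proves existence.

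Let $\phi$ be any solution in the stated class, and let $s>0$. Run the exclusion process $\zeta^N_r$ from $\zeta^N$ at time $s$, with a second-class particle at $x_N$. Dynkin's formula gives
$$D_{s,t}(x_N,\zeta^N)-\phi_s(x_N/N)=E\int_s^t\big(\mathcal K^N[\zeta_r^N]-\mathcal K[\rho_r]\big)\phi_r(Z_{rN^\gamma}/N)\,dr .$$
The right side tends to zero by Theorem 1, (5) and (8).

For $s=0$, apply the same argument on $[\delta,t]$. It gives $D_{0,t}=E\phi_\delta(Z_{\delta N^\gamma}/N)+o(1)$. Let $\delta\to0$, using (5) and continuity of $\phi$.

This proves (17) for every solution $\phi$, and hence also uniqueness. The bound $|\phi_s|\le C\omega$ follows from (13). ∎

## 6. Proof of Theorem 3

Realize all the processes on one probability space. By Hoeffding's inequality and §3, almost surely $\eta^N_s\rightharpoonup\rho_s$ for all $s$. Write $Y^N_t(g)=I_t+M^t_T$, where
$$I_t=N^{-1/2}\big(f_{0,t}(\eta^N_0)-Ef_{0,t}(\eta_0^N)\big),\qquad M^t_s=N^{-1/2}\big(f_{s\wedge t,t}(\eta^N_{s\wedge t})-f_{0,t}(\eta^N_0)\big).$$

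**The martingale part.** The process $M^t$ is a martingale, and by (13) its jumps are at most $CN^{-1/2}$. Also by (13), the functions $f_{s,t}$ have summable single-site oscillations. They and their products therefore lie in the domain of the generator [L, Theorem I.3.9].

The predictable covariation of the martingales for $(t,g)$ and $(\tilde t,\tilde g)$ has density, for $s<t\wedge\tilde t$,
$$\frac1{N^2}\sum_{x\ne y}p\Big(\frac xN,\frac yN\Big)\eta^N_s(x)(\kappa-\eta^N_s(y))\,\Delta_{s,t}\tilde\Delta_{s,\tilde t}. \tag{18}$$
Apply (13) to one factor and (14) to the other:
$$\|\Delta_{s,t}\tilde\Delta_{s,\tilde t}\|_{L^q}\le C_q\big(\omega(x/N)+\omega(y/N)\big)s^{-\theta}(1\wedge h^\sigma). \tag{19}$$
Let $U_\varepsilon=\{|u-v|\ge\varepsilon,\ |u|,|v|\le1/\varepsilon\}$. Because $\sigma>\gamma$ and $\theta<1$, the pairs with $(x/N,y/N)\notin U_\varepsilon$ contribute to the time integral of (18) an amount that tends to zero in $L^1$ as $\varepsilon\to0$, uniformly in $N$. The corresponding part of (3) is small for the same reason.

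On $U_\varepsilon$, (17) shows that $\Delta_{s,t}-(\phi_s(y/N)-\phi_s(x/N))\to0$ almost surely, uniformly over allowed jumps. The product of the empirical measures of $\eta_s^N$ and $\kappa-\eta_s^N$ converges weakly. So the covariation up to any fixed time converges in probability to the corresponding time integral in (3).

A square-integrable martingale whose jumps vanish uniformly, and whose predictable variation converges in probability to a continuous deterministic function, converges to a Gaussian martingale [JS, Chapter VIII]. Thus any finite family of the variables $M^t_T$ is asymptotically Gaussian, with covariance given by the second term of (3).

This argument applies to every deterministic initial sequence converging to $\rho_0$. Hence it also holds conditionally on $\eta^N_0$, and the limit is independent of the initial part.

**The initial part.** Let $R=f_{0,t}(\eta_0^N)-\sum_x\phi_0(x/N)\eta^N_0(x)$. By (13), changing $\eta^N_0(x)$ changes $R$ by at most $C\omega(x/N)$. By (17), this change tends to zero almost surely, uniformly for $x/N$ in compact sets. The Efron–Stein inequality gives $\operatorname{Var}R=o(N)$.

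Lindeberg's theorem, applied to the remaining sum of independent variables, gives a Gaussian limit with the first covariance term in (3). The finite-dimensional distributions therefore converge.

**Tightness.** Let $t'<t$ and $\delta=t-t'$. For $s\le t'$, Dynkin's formula with (4) and (13) gives
$$|D_{s,t}(x,\zeta)-D_{s,t'}(x,\zeta)|\le C\delta\,\omega(x/N).$$
The bounded differences inequality then yields $\|I_t-I_{t'}\|_{L^{2q}}\le C_q\delta$.

Arguing as for (19), the predictable variation of $M^t-M^{t'}$ has $L^q$ norm at most
$$C_q\delta\int_0^{t'}s^{-\theta}ds+C_q\int_{t'}^ts^{-\theta}ds\le C_q\delta^{1-\theta}.$$
The Burkholder–Rosenthal inequality gives
$$E|Y^N_t(g)-Y^N_{t'}(g)|^{2q}\le C_q\big(\delta^{q(1-\theta)}+N^{-q}\big).$$
Take $q(1-\theta)>1$. By Kolmogorov's criterion, the linear interpolations of $Y^N(g)$ on the time grid $\mathbb Z/N$ are tight in $C[0,T]$.

Within one grid interval, the increments of $Y^N(g)$ equal those of $\sqrt N\mathcal M^N(g)$ up to $O(N^{-1/2})$. The supremum of the latter has fourth moment $O(N^{-2})$. A union bound over the $O(N)$ intervals shows that the interpolation error tends to zero uniformly, in probability. ∎

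## 7. Proof of Theorem 2

Normalize $\kappa=c_+=1$. If $c_-=0$, the step $1_{(u_0,\infty)}$ is stationary, since $Q$ vanishes on it. Assume that alternative 1 does not hold.

**Step 1: the blocked step cannot be reached.** Let $g=e^{-n|u-u_1|}$, which is an admissible test function by approximation. We have $g(v)-g(u)\ge-g(u)(1\wedge n|u-v|)$. Hence $Q(\rho,g)\ge-Cn^\gamma\langle\rho,g\rangle$, and
$$\langle\rho_t,g\rangle\ge e^{-Ctn^\gamma}\langle\rho_0,g\rangle .$$
If $u_1$ is in the support of $\rho_0$, the right side is $e^{-o(n)}$. So $u_1$ is in the support of $\rho_t$. The same holds for $1-\rho$. Thus $\rho_t=1_{(u_0,\infty)}$ forces $\rho_0=1_{(u_0,\infty)}$.

**Step 2: a growth lemma.** Steps 2–4 adapt Silvestre's method [Si] to coefficients that may vanish on one side. After rescaling, (11) reads $\partial_t\xi=\mathcal A\xi$ on a lattice $h\mathbb Z$, where
$$\mathcal Aw(u)=h\sum_{j\ge1}k(jh)\big[a\,(w(u+jh)-w(u))+b\,(w(u-jh)-w(u))\big].$$
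We regard $a,b\in[0,1]$ as given functions of $(t,u)$. The scaling $(t,u)\mapsto(r^\gamma t,ru)$ preserves this form and changes only the mesh.

*Claim.* There is $\tau_0\in(0,1)$ with the following property. Let $w$ solve $\partial_tw=\mathcal Aw$ on $[0,\tau]$, where $\tau\le\tau_0$, and let $w\ge0$ on $[-2,2]$. Suppose that, for some $\mu\in(0,1]$,
$$\mathcal A(w1_{|\cdot|>2})\ge\mu\quad\text{wherever }|u|\le1\text{ and }w\le1/2 .$$
Then $w\ge\mu t/2$ on $[-1/2,1/2]$.

To prove it, take a smooth $\chi$ with $1_{[-1/2,1/2]}\le\chi\le1_{[-1,1]}$, and put $\underline w=\mu t\chi/2-\varepsilon$. A first contact of $w$ with $\underline w$ in $[-2,2]$ must have $|u|\le1$ and $w\le1/2$. At that time $w-\underline w\ge w1_{|\cdot|>2}$ everywhere, with equality at $u$. So for small $\tau_0$,
$$\partial_tw\ge\mu+\mathcal A\underline w\ge\mu-C\mu t>\mu/2\ge\partial_t\underline w .$$
This is a contradiction. Letting $\varepsilon\to0$ proves the claim.

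**Step 3: one coefficient is locally positive.** Fix $(t_0,u_0)$ with $t_0>0$, and rescaled lattice solutions $\xi^N$ converging to $\rho$. We show that there are $\lambda>0$ and a neighbourhood of $(t_0,u_0)$ on which, for all large $N$, either $a\ge\lambda$ throughout or $b\ge\lambda$ throughout.

If $c_->0$, then $a,b\ge c_-$. If $c_-=0$, Step 1 shows that $\rho_{t_0}$ has mass to the left of $u_0$, or $1-\rho_{t_0}$ has mass to the right.

In the first case, translate and rescale so that $u_0=0$ and some of this mass lies in $(-\infty,-2)$. For $t$ near $t_0$ and large $N$, $\xi^N_t$ has mass bounded below in a fixed compact subset of that half-line. Also $b\ge1/2$ wherever $\xi^N\le1/2$. The claim, applied to $w=\xi^N$, gives $a\ge\xi^N\ge\lambda$ near $(t_0,u_0)$. In the second case, apply the claim to $1-\xi^N$ to get $b\ge\lambda$.

**Step 4: Hölder continuity.** Centre coordinates at any lattice point near $(t_0,u_0)$. After a fixed rescaling we may assume that $b\ge\lambda$ on $[-1,0]\times[-3,3]$. The case $a\ge\lambda$ is symmetric.

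For suitable $\delta,\alpha>0$, we construct nested intervals $I_n$ of length $\delta^{n\alpha}$ that contain the values of $\xi^N$ on $[-\delta^{n\gamma},0]\times[-3\delta^n,3\delta^n]$. Start with $I_0=[0,1]$.

Given $I_n$, rescale its cylinder to unit size, and map $I_n$ affinely onto $[0,1]$. The resulting function $w$ takes values in $[0,1]$ on $[-1,0]\times[-3,3]$. By the earlier steps of the induction,
$$\operatorname{dist}(w,[0,1])\le(|u|/\delta)^\alpha-1\qquad(|u|>3).$$
For fixed $\delta$, the integral of this bound against $k(u)$, and its Riemann sums, tend to zero as $\alpha\to0$. Call this quantity the tail. We will choose $\alpha$ so that it is at most one.

Fix a smooth probability density $g$ supported in $(-3,-2)$. If the mesh is small enough, then after possibly replacing $w$ by $1-w$, the lattice pairing satisfies $\langle w_0,g\rangle\ge1/3$.

Constants solve (10). The linearization identity at the end of §2, applied to $\xi^N$ and a constant, together with (4), therefore gives
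$$\Big|\frac d{dt}\langle w_t,g\rangle\Big|\le C\langle|w_t|,\omega\rangle\le C .$$
Hence $\langle w_t,g\rangle\ge1/4$ on $[-\tau,0]$, for some $\tau\le\tau_0$ independent of $\delta$ and $\alpha$.

If the tail is small, the claim applies with $\mu=c\lambda$. It yields $w\ge\mu\tau/4$ on $[-\tau/2,0]\times[-1/2,1/2]$. Choose $\delta\le1/6$ with $\delta^\gamma\le\tau/2$. Then choose $\alpha$ so small that the tail is as required and $1-\delta^\alpha\le\mu\tau/4$. This produces $I_{n+1}$.

The induction continues until $\delta^n$ is a fixed multiple of the mesh. Letting $N\to\infty$ shows that $\rho$ is Hölder continuous in an open neighbourhood $U$ of $(t_0,u_0)$. We may take its spatial exponent $\alpha$ to be irrational and less than $\gamma$.

**Step 5: smoothness.** Suppose that $\rho$ is $C^\nu$ in space, locally uniformly in $U$, where $\nu$ is a positive integer multiple of $\alpha$. We show by freezing coefficients that it is $C^{\nu+\alpha}$. Fix a point of $U$ and write it as $(t_0,0)$. All constants below are locally uniform in this point.

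Put $c(t)=\rho_t(0)$ and $w_t=\rho_t-c(t)$. For Schwartz functions $g$,
$$Q(\rho,g)=\langle\rho,\mathcal K[c]g\rangle-B_g(w,w),\qquad B_g(f,\tilde f)=\iint p(u,v)(g(v)-g(u))f(u)\tilde f(v)\,du\,dv .$$
The operator $\mathcal K[c]$ is a Fourier multiplier. Its symbol at frequency $\zeta$ is homogeneous of degree $\gamma$, with real part $-c_\gamma(a+b)|\zeta|^\gamma$, where $c_\gamma>0$.

Let $\varphi$ be a Schwartz function with spectrum in $1/2\le|\zeta|\le2$. For small $r$, solve $\partial_tg_t+\mathcal K[c(t)]g_t=0$ on a short fixed interval $[t_0-\varepsilon,t_0]$, with $g_{t_0}=r^{-1}\varphi(\cdot/r)$. Then $g_t=r^{-1}\varphi_t(\cdot/r)$, where $\varphi_t$ has the same spectrum. Each Schwartz seminorm of $\varphi_t$ is $O(e^{-c'(t_0-t)/r^\gamma})$. Moreover,
$$\tfrac d{dt}\langle\rho_t,g_t\rangle=-B_{g_t}(w_t,w_t). \tag{20}$$

We claim that, for $g=r^{-1}\varphi(\cdot/r)$,
$$|B_g(w,w)|\le Cr^{\nu+\alpha-\gamma}, \tag{21}$$
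with $C$ bounded by a multiple of a Schwartz seminorm of $\varphi$.

Write $w=P+R$, where $P$ is the linear combination of $e^{iju}$, $0\le j\le\lfloor\nu\rfloor$, that has the same Taylor jet as $w$ at $0$. Then $P(0)=0$ and $|R(u)|\le C(1\wedge|u|^\nu)$. There are three kinds of terms.

- For small $r$, $B_g(P,P)=0$, because $\hat g$ vanishes at all the frequencies involved.
- For $|u|\le|v|$, we have $|R(u)R(v)|\le C|u|^\nu|v|^\alpha$. By symmetry and scaling,
$$|B_g(R,R)|\le Cr^{\nu+\alpha-\gamma}\iint_{|u|\le|v|}k(u-v)|\varphi(v)-\varphi(u)|\,|u|^\nu|v|^\alpha\,du\,dv .$$
The integral is finite because $\alpha<\gamma<1$.
- We have $B_g(R,P)=\langle R,\mathcal P(gP)-g\mathcal PP\rangle$, where $\mathcal P=\mathcal K[0]$. The function $gP$ has spectrum in $|\zeta|\asymp1/r$. Since $P(0)=0$, the functions $(gP)(r\,\cdot)$ are bounded in the Schwartz class. Also $\mathcal PP$ is bounded. Hence, for every $n$,
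$$|\mathcal P(gP)-g\mathcal PP|\le C_nr^{-1}(1+|u|/r)^{-n},$$
and so $|B_g(R,P)|\le Cr^\nu$. The term $B_g(P,R)$ is handled in the same way, using the reflected kernel.

This proves (21). Integrating (20) gains a factor $r^\gamma$, and the term at time $t_0-\varepsilon$ is smaller than any power of $r$. Therefore
$$|\langle\rho_{t_0},r^{-1}\varphi(\cdot/r)\rangle|\le Cr^{\nu+\alpha},$$
locally uniformly in the base point, for every such $\varphi$. This is the Littlewood–Paley criterion for local $C^{\nu+\alpha}$ regularity.

By induction, $\rho$ is $C^\infty$ in space. By interpolation, its spatial derivatives are jointly continuous. Equation (2) now takes the pointwise form
$$\partial_t\rho(u)=\int_0^\infty k(z)\Big[a(\rho(u))\big(\rho(u+z)-\rho(u)\big)+b(\rho(u))\big(\rho(u-z)-\rho(u)\big)\Big]dz .$$
Its right side is continuous, so $\rho$ is $C^1$ in $(t,u)$. ∎
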